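# Confinement–deconfinement transition with a gluonic mass for any number of colors: first order for 3 ≤ N ≤ 16, second order at large N

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize globally the Polyakov-loop potential generated by gluons of mass $M$ and massless ghosts in $SU(N)$ Yang-Mills theory in $D\ge3$ dimensions. For every $N$ there is a unique deconfinement temperature $T_d$, and we confine $T_d/M$ to an explicit interval of width $O(N^{-D})$. For $D=4$ the transition is first order for $3\le N\le16$. For all sufficiently large $N$, however, it is second order, and we determine $T_d/M$ exactly. The jump of the Polyakov loop to $1/2$, known at $N=\infty$, is replaced by a continuous rise over a temperature range of order $N^{-D}$. We give this rise in closed form. It is caused by the discreteness of the eigenvalues of the holonomy.

## I. Introduction and main results

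Massive gluons decouple at low temperature, and the remaining massless modes invert the perturbative Polyakov-loop potential. Kondo [1] derived such a potential from a reformulation of Yang-Mills theory with a gauge-invariant gluonic mass. Up to a holonomy-independent term, it is the one-loop Curci–Ferrari potential of Reinosa, Serreau, Tissier and Wschebor [2]. The mechanism goes back to Ref. [3]. For $D=4$, Refs. [1,2] find a second-order transition at $T_d/M=0.336$ for $SU(2)$ and a first-order transition at $T_d/M=0.364$ for $SU(3)$.

Later work refined these temperatures [4,5] and found numerically that the one-loop $SU(4)$ transition is first order [4]. A potential built from functional-renormalization-group propagators gives first order for $N=3,\dots,12$ [6]. At $N=\infty$, double-trace potentials of the present type have a "critical first-order" transition: the loop jumps to $1/2$ and the latent heat is of order $N^2$ [7–9]. A related matrix model at finite $N$ [8] and lattice simulations [10] also give first order for $N\ge3$. One would therefore expect the gluonic-mass potential to give first order for every $N\ge3$. We show that it does not.

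Throughout, $D\geq 3$ is an integer, $m=M/T$, $m_d=M/T_d$, and $L$ is the Polyakov loop. Define

$$
\kappa(x)=\frac{2(D-1)}{\Gamma(D/2)}\Big(\frac x2\Big)^{D/2}K_{D/2}(x),\qquad \kappa_n=\kappa(nm).
$$

This function decreases strictly from $D-1$ to $0$. Let $m_\infty$ solve $\kappa(m_\infty)=1$. For $D=4$, $\kappa=\frac32x^2K_2(x)$ and $1/m_\infty=0.3690$. Define also

$$
\Omega_N^-=1+\sum_{k\ge1}\big[(kN+1)^{1-D}-(kN-1)^{1-D}\big],
$$

$$
\Omega_N^+=1+\sum_{k\ge1}\big[(kN+1)^{2-D}+(kN-1)^{2-D}-2(kN)^{2-D}\big].
$$

For $D=4$ and $x=\pi/N$, these are $\Omega_N^-=x^3\cos x/\sin^3x$ and $\Omega_N^+=x^2(\sin^{-2}x-\frac13)$.

The following results concern the global minimum of the potential (2.1).

**Theorem 1 (existence and location).** For every $N\ge2$ there is $T_d\in(0,\infty)$ such that the center-symmetric holonomy is the only minimum for $T<T_d$, and no minimum is center symmetric for $T>T_d$. For $N\ge3$,

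$$
\Omega_N^-\le\kappa(M/T_d)\le\Omega_N^+ .\tag{1.1}
$$

In particular, $m_d=m_\infty+O(N^{-D})$.

**Theorem 2 (small $N$).** In every dimension $D\ge3$, the transition is continuous for $N=2$ and first order for $N=3$. For $D=4$ it is first order for all $3\le N\le16$.

**Theorem 3 (scaling at large $N$).** Let $N\to\infty$ with $N^D[\kappa(m)-1]/\zeta(D)\to\tau\in\mathbb R$. Then, at any minimum, $|L|\to\ell(\tau)$, where $\ell(\tau)$ minimizes $I_D(\ell)-\tau\ell^2$ on $[0,\frac12)$ and

$$
I_D(\ell)=\int_0^{2\pi}\frac{d\theta}{2\pi}(1+2\ell\cos\theta)^{2-D}=\sum_{k\ge0}\frac{(D-2)_{2k}}{(k!)^2}\,\ell^{2k}.
$$

Here $(a)_n$ is the rising factorial. The function $\ell(\tau)$ is continuous and vanishes exactly for $\tau\le(D-1)(D-2)$. For $D=4$,

$$
\ell(\tau)=\tfrac12\big[1-(6/\tau)^{2/5}\big]^{1/2}\qquad(\tau\ge6).\tag{1.2}
$$

In every $D\ge3$, the jump of $L$ at $T_d$ tends to zero and the latent heat is $o(N^2)$.

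**Theorem 4 (second order at large $N$).** Let $D=4$. There is $N_0$ such that the transition is second order for every $N\ge N_0$, with $|L|\propto(T-T_d)^{1/2}$ as $T\downarrow T_d$. For these $N$, $m_d$ is the unique root of

$$
\kappa_1+\sum_{k\ge1}\Big[\frac{\kappa_{kN+1}}{(kN+1)^2}+\frac{\kappa_{kN-1}}{(kN-1)^2}-\frac{2\kappa_{kN}}{(kN)^2}\Big]=\Omega_N^+ .\tag{1.3}
$$

Thus the upper bound in (1.1) is attained up to exponentially small terms, and $T_d/M=m_\infty^{-1}[1+3.81N^{-4}+O(N^{-6})]$.

We do not compute $N_0$, so the order for $17\le N<N_0$ remains open. The theorems are statements about this potential, not about the full gauge theory.

Three ideas come from elsewhere. Lemma 2 is an explicit case of the interpolation method of Cohn and Kumar [11]. Local-density expansions like that of Section V are familiar for Riesz gases [12]. The piecewise description in Section VI follows the theory of optimal quadrature [13].

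The paper is organized as follows. Section II rewrites the potential. Sections III–VI prove Theorems 1–4 in turn. Section VII discusses the results, and the Appendix contains the trial configurations for Theorem 2.

## II. Effective potential of the Polyakov loop average

### A. Harmonic and spectral forms

Let $e^{i\theta_j}$ be the eigenvalues of the holonomy. Put $\theta_{ij}=\theta_i-\theta_j$, $S_n=\sum_je^{in\theta_j}$, $L_n=S_n/N$ and $L=L_1$. Summing the expression of Ref. [1] over the positive roots of $SU(N)$ gives

$$
V=T^D\sum_{i<j}\big[(D-1)F_m(\theta_{ij})-F_0(\theta_{ij})\big],\tag{2.1}
$$

$$
F_m(\varphi)=\int\frac{d^{D-1}p}{(2\pi)^{D-1}}\ln\big(1-2e^{-s}\cos\varphi+e^{-2s}\big),\qquad s=\sqrt{p^2+m^2}.
$$

Expand the logarithm, integrate by parts in $|p|$, and change the variable to $s$. The result is $V=\Gamma(D/2)\pi^{-D/2}T^D[E_m-N\sum_nc_n]$, where

$$
E_m(\theta)=\sum_{n\ge1}c_n|S_n|^2,\qquad c_n=\frac{1-\kappa_n}{n^D}=\frac1{\Gamma(D)}\int_0^\infty\sigma_m(s)e^{-ns}ds,\tag{2.2}
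$$

$$
\sigma_m(s)=s^{D-1}-(D-1)(s^2-m^2)_+^{(D-1)/2}.
$$

Since $E_m$ depends only on differences of angles, we may drop the determinant condition and identify configurations related by a common rotation. The only center-symmetric configuration is then the regular polygon $\theta^0_j=2\pi j/N$. Its traces are $S_n^0=N$ if $N$ divides $n$, and $0$ otherwise. We write

$$
\Delta_m(\theta):=E_m(\theta)-E_m(\theta^0)=\frac1{\Gamma(D)}\int_0^\infty\sigma_m(s)\,\Xi_\theta(s)\,ds,\tag{2.3}
$$

$$
\Xi_\theta(s)=\sum_{n\ge1}e^{-ns}\big(|S_n|^2-|S^0_n|^2\big).
$$

The weight $\sigma_m$ increases with $m$, strictly where $s>m$. For $m>0$ it changes sign exactly once, from positive to negative, at a point $s_*$.

**Lemma 1.** Let $f>0$.

(i) Suppose $g\ge0$, $g/f$ is non-increasing and $\int\sigma_mf\ge0$. Then $\int\sigma_mg\ge0$, with strict inequality if $g/f$ is strictly decreasing.

(ii) If $\int\sigma_mf=0$ and $g/f$ is strictly monotone, then $\int\sigma_mg\ne0$.

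*Proof.* With $c=(g/f)(s_*)$, write $\int\sigma_mg=\int\sigma_mf\,(g/f-c)+c\int\sigma_mf$. The first integrand on the right has a fixed sign. ∎

### B. Small oscillations

Put $\theta_j=\theta_j^0+u_j$, $\hat u_q=N^{-1}\sum_ju_je^{-iq\theta^0_j}$ and $\gamma_n=n^2c_n$. Expanding $\Xi_\theta$ to second order and integrating over $s$ gives

$$
\Delta_m=\frac{N^2}2\sum_{q=1}^{N-1}\lambda_q|\hat u_q|^2+O(u^3),\qquad
\lambda_q=\gamma_q+\sum_{k\ge1}(\gamma_{kN+q}+\gamma_{kN-q}-2\gamma_{kN}),\tag{2.4}
$$

with $\lambda_{N-q}=\lambda_q$. For $D=4$, the equation $\lambda_1=0$ is (1.3).

## III. Existence of the $SU(N)$ transition

### A. A positivity identity

Introduce the Poisson and Fejér kernels

$$
P_s(\varphi)=\sum_{n\in\mathbb Z}e^{-|n|s+in\varphi}=\frac{\sinh s}{\cosh s-\cos\varphi},\qquad Q_N(\varphi)=\frac{1-\cos N\varphi}{1-\cos\varphi},
$$

and the positive functions

$$
A(s)=\frac{\cosh s-1}{\cosh Ns-1},\qquad H_q(s)=\frac{\sinh (N-q)s-(N-q)\sinh s}{\cosh Ns-1}\quad(q\le N-2).
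$$

**Lemma 2.** For every configuration,

$$
\Xi_\theta(s)=\sum_{q=1}^{N-2}H_q(s)|S_q|^2+A(s)\sum_{i<j}P_s(\theta_{ij})Q_N(\theta_{ij}).\tag{3.1}
$$

Moreover, $H_q\le e^{-qs}$.

*Proof.* The Fourier coefficients of $Q_N$ are $(N-|q|)_+$. Those of $P_sQ_N$, denoted $f_q$, are therefore positive. They are the bounded solution of

$$
2\cosh s\,f_q-f_{q+1}-f_{q-1}=2\sinh s\,(N-|q|)_+,
$$

namely

$$
f_q=\frac{2\sinh s\,(N-|q|)_++e^{-|q-N|s}+e^{-|q+N|s}-2e^{-|q|s}}{2(\cosh s-1)}.
$$

Hence $e^{-qs}-Af_q$ equals $H_q$ for $0\le q\le N-2$ and vanishes for larger $q$. This gives the bound on $H_q$, and

$$
P_s=\sum_{|q|\le N-2}H_{|q|}e^{iq\varphi}+AP_sQ_N .
$$

Sum this identity over all $\varphi=\theta_{ij}$ and subtract its value at $\theta^0$. The term $q=0$ and the diagonal terms of $AP_sQ_N$ cancel, which leaves (3.1). ∎

The zeros of $Q_N$ are the nontrivial $N$-th roots of unity, and they are double zeros. So $\Xi_\theta(s)>0$ unless $\theta$ is the polygon, and the Hessian of $\Xi_\theta(s)$ at the polygon is positive definite modulo rotations. By (2.3), we obtain two facts:

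- For every non-regular $\theta$, $\partial_m\Delta_m(\theta)>0$.
- The eigenvalue $\lambda_1(m)$ increases strictly. It is negative at $m=0$ and positive for large $m$, so it has a unique zero $m_s>0$.

### B. Proof of Theorem 1

By the first fact, the values of $m$ at which the polygon is a minimum form a closed half-line $[m_d,\infty)$, provided there are any. The polygon is the only minimum for $m>m_d$. By the second fact, $m_d\ge m_s>0$. For $N=2$, the half-line is shown to be non-empty in Section IV A. We now take $N\ge3$.

*Lower bound in (1.1).* With $v=2\cosh s-2$,

$$
\frac{\sinh ks}{\sinh s}=\sum_{j\ge0}\binom{k+j}{2j+1}v^j .
$$

For $k<n$, the ratio $\binom{k+j}{2j+1}/\binom{n+j}{2j+1}$ is non-increasing in $j$. A quotient of polynomials with non-negative coefficients and non-increasing coefficient ratios is non-increasing for $v>0$. Therefore $H_q/H_1$ is non-increasing in $s$. The same expansion shows that $AP_s(\varphi)/H_1$ is strictly decreasing in $s$. By Lemmas 1 and 2, the polygon is the only minimum whenever $\int\sigma_mH_1\ge0$.

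Using $(\cosh Ns-1)^{-1}=2\sum_kke^{-kNs}$, we find $H_1=\sum_{n\equiv1\,(\mathrm{mod}\,N)}n\,e^{-|n|s}$, where $n$ runs over both signs. Hence $\Gamma(D)^{-1}\int s^{D-1}H_1=\Omega_N^->0$. Since $H_1\le e^{-s}$,

$$
\frac1{\Gamma(D)}\int\sigma_mH_1\,ds\ge\Omega^-_N-\kappa_1 .
$$

The polygon is thus the minimum whenever $\kappa_1\le\Omega_N^-$. This proves that the half-line is non-empty and gives the lower bound.

*Upper bound in (1.1).* The representation

$$
K_\nu(x)=\sqrt{\frac\pi{2x}}\frac{e^{-x}}{\Gamma(\nu+\frac12)}\int_0^\infty e^{-t}\big[t(1+t/2x)\big]^{\nu-1/2}dt\tag{3.2}
$$

shows that $x^{2-D}\kappa(x)$ is log-convex, hence convex, for $D\ge3$. Its second differences are non-negative, so (2.4) gives $\lambda_1\le\Omega_N^+-\kappa_1$. Since $\lambda_1\ge0$ at $m_s$ and at $m_d$,

$$
\kappa(m_d)\le\kappa(m_s)\le\Omega_N^+ .\tag{3.3}
$$

Finally, Taylor expansion gives

$$
N^D(\Omega_N^+-1)\to(D-1)(D-2)\zeta(D),\qquad N^D(\Omega_N^--1)\to-2(D-1)\zeta(D).\tag{3.4}
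$$

Hence $m_d=m_\infty+O(N^{-D})$. ∎

### C. A criterion for the order

The transition is *continuous* if the polygon is the only minimum at $m_d$. By compactness, the minima then tend to the polygon as $T\downarrow T_d$. Otherwise a non-regular minimum coexists with it, and the transition is *first order*. In that case $\partial_m\Delta_m>0$ produces a kink in the free energy, and thus a latent heat.

**Lemma 3.** Suppose $N=3$, or $D=4$ and $N\ge4$. If $m_d>m_s$, the transition is first order.

*Proof.* We first check that all $\lambda_q(m_d)$ are positive. This is clear for $q=1$ and $q=N-1$, which settles $N=3$.

For $D=4$ and $N\ge4$, tabulated Bessel values [14] give

$$
\kappa(2.6)>1.07>\Omega_N^+,\qquad\kappa(5.2)<\tfrac12 .
$$

So $m_s>2.6$ by (3.3), and $\kappa_n<\frac12$ for $n\ge2$. For $2\le q\le N-2$,

$$
\lambda_q\ge\tfrac12\big[q^{-2}+(N-q)^{-2}\big]-\frac{\pi^2}{3N^2}\ge\frac{4-\pi^2/3}{N^2}>0 .
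$$

The polygon is therefore a strict local minimum, in a fixed neighborhood, for all $m$ near $m_d$. If the transition were continuous, the global minima for $m$ slightly below $m_d$ would lie in that neighborhood. They would then equal the polygon, contrary to the definition of $m_d$. ∎

## IV. Order of the transition for $N\le16$

### A. $SU(2)$

Here $\Xi_\theta=AP_s(\varphi)Q_2(\varphi)$ with $\varphi=\theta_{12}$. The condition $\lambda_1=0$ reads $\int\sigma_mAP_s(\pi)=0$. For $\varphi\ne\pi$, the ratio

$$
\frac{P_s(\varphi)}{P_s(\pi)}=\frac{\cosh s+1}{\cosh s-\cos\varphi}
$$

decreases strictly in $s$. By Lemma 1, $\Delta_{m_s}>0$ for all $\varphi\neq\pi$. Thus $m_d=m_s$ and the transition is continuous.

### B. $SU(3)$

Let $w(\varphi)=\sum c_n\cos n\varphi$, and let $\delta_j$ be the deviations of the three gaps from $2\pi/3$. Then

$$
\Delta_m=w''\sum_j\delta_j^2+\tfrac13w'''\sum_j\delta_j^3+O(\delta^4),
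$$

with the derivatives taken at $2\pi/3$. Putting $y=(\cosh s+\frac12)^{-1}$, we have at that angle

$$
P_s''=\tfrac12y^2(1+3y)\sinh s,\qquad P_s'''=\tfrac{\sqrt3}2y^2\big(1-3y-\tfrac92y^2\big)\sinh s .
$$

The first expression is positive and the ratio of the two is strictly monotone. At $m_s$ we have $w''=0$, so Lemma 1(ii) gives $w'''\ne0$. The polygon is then not a minimum at $m_s$. Hence $m_d>m_s$, and Lemma 3 applies.

### C. $4\le N\le16$ in four dimensions

Define the mass-independent quantity

$$
X(\theta)=\sum_{n\ge2}\frac{|S_n|^2}{n^4}-\frac{\zeta(4)}{N^2}.
$$

At $m=m_s$, drop the negative terms $-\kappa_n|S_n|^2/n^4$ with $n\ge2$ from $\Delta_m$, and eliminate $\kappa_1$ using (1.3). For $|S_1|\ge1$ this gives

$$
\Delta_{m_s}(\theta)\le X-(\Omega_N^+-1-e_N)|S_1|^2,\qquad e_N=\sum_{n\ge N-1}\frac{\kappa_n}{n^2}.\tag{4.1}
$$

The Appendix gives, for each $N=4,\dots,16$, a configuration that makes the right-hand side negative. So $m_d>m_s$, and Lemma 3 completes the proof of Theorem 2. ∎

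## V. Polyakov loop near $T_d$ at large $N$

We prove Theorem 3 by matching lower and upper bounds on the energy. Angle brackets denote the average over the circle. We use the periodization formula

$$
P_s(\varphi)=\sum_{k\in\mathbb Z}p_s(\varphi+2\pi k),\qquad p_s(\varphi)=\frac{2s}{s^2+\varphi^2}.
$$

### A. Lower bound

A minimum satisfies $E_m\le E_m(\theta^0)\le\zeta(D)N^{2-D}$. Also $c_1=O(N^{-D})$, and $\kappa_n\le\kappa_2$ stays below a constant smaller than $1$ for $n\ge2$. It follows that $L_n\to0$ for each $n\ge2$.

After rotating and passing to a subsequence, $L_1\to\ell\ge0$. The eigenvalue distribution then converges weakly to $\rho\,d\theta/2\pi$ with $\rho=1+2\ell\cos\theta$. Positivity forces $\ell\le\frac12$.

By Lemma 2, any $n$ points on the circle satisfy

$$
\sum_{i,j}P_s(\theta_{ij})\ge n^2\coth(ns/2).\tag{5.1}
$$

Divide the circle into $K$ equal arcs, and fix $0<\nu<K$. For two points in the same arc, the periodization formula gives

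$$
P_s(\varphi)\ge p_s(\varphi)=\nu P_{\nu s}(\nu\varphi)-O(s).
$$

Take $s=t/N$ and discard the positive terms coupling different arcs. Apply (5.1) to the angles $\nu\theta_j$ in each arc. An arc on which $\rho$ has mean $\bar\rho$ contains $N\bar\rho/K+o(N)$ points. Letting $N\to\infty$, then $\nu\to K$, then $K\to\infty$, we obtain

$$
\liminf N^{-2}\sum_{i,j}P_{t/N}(\theta_{ij})\ge\langle\rho^2\coth(t\rho/2)\rangle .\tag{5.2}
$$

The expression under the limit equals $1+2\sum_{n\ge1}e^{-nt/N}|L_n|^2$, and $\langle\rho^2\rangle=1+2\ell^2$. For any fixed $n_0\ge2$, therefore,

$$
\liminf\sum_{n\ge n_0}e^{-nt/N}|L_n|^2\ge\Big\langle\frac{\rho^2}{e^{t\rho}-1}\Big\rangle .
$$

Multiply by $t^{D-1}/\Gamma(D)$ and integrate. Fatou's lemma gives

$$
\liminf N^D\sum_{n\ge n_0}n^{-D}|L_n|^2\ge\zeta(D)\langle\rho^{2-D}\rangle .
$$

For $n\ge n_0$ we have $c_n\ge(1-\kappa_{n_0})n^{-D}$, and the terms with $2\le n<n_0$ are non-negative. Letting $n_0\to\infty$ yields

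$$
\liminf N^{D-2}E_m/\zeta(D)\ge I_D(\ell)-\tau\ell^2 .\tag{5.3}
$$

Since $I_D(\frac12)=\infty$, this also shows $\ell<\frac12$.

### B. Upper bound

Fix $\ell<\frac12$ and define $\theta_j$, $j\in\mathbb Z$, by $\theta_j+2\ell\sin\theta_j=2\pi j/N$. The inverse of $\theta+2\ell\sin\theta$ is analytic in a strip. The trapezoidal rule therefore gives

$$
|L_n-\langle\rho e^{in\theta}\rangle|\le Ce^{Bn-\eta N}
$$

with positive constants $B,C,\eta$. So $L_1\to\ell$, and the harmonics $2\le n\le cN$ are exponentially small for some $c>0$.

All gaps are at least $\pi/N$. For fixed $k$, $N(\theta_{j+k}-\theta_j)-2\pi k/\rho(\theta_j)\to0$ uniformly in $j$. We also have

$$
\sum_{k}p_t(2\pi k/\rho)=\rho\coth(t\rho/2).
$$

Dominated convergence in $k$ shows that (5.2) now holds as a limit, with equality. Hence

$$
Y_N(t):=\sum_{n>cN}e^{-nt/N}|L_n|^2\to\Big\langle\frac{\rho^2}{e^{t\rho}-1}\Big\rangle .
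$$

The gap bound gives $Y_N(t)\le C/t$ for $t\le1$. For $t\ge1$ we have $Y_N(t)\le e^{-c(t-1)}Y_N(1)$. We may thus integrate the limit against $t^{D-1}$. Using $c_n\le n^{-D}$, we find for this configuration

$$
\limsup N^{D-2}E_m/\zeta(D)\le I_D(\ell)-\tau\ell^2 .\tag{5.4}
$$

### C. The scaling function

By (5.3) and (5.4), every limit point of $|L|$ minimizes $I_D(\ell)-\tau\ell^2$. As a function of $\ell^2$, $I_D$ is strictly convex, has slope $(D-1)(D-2)$ at the origin, and diverges at $\ell=\frac12$. The minimizer is therefore unique and continuous in $\tau$, and it vanishes exactly for $\tau\le(D-1)(D-2)$. For $D=4$, $I_4=(1-4\ell^2)^{-3/2}$, which gives (1.2).

At $m=m_d$, Eqs. (1.1) and (3.4) show that the scaling variable is bounded, with all limit points at most $(D-1)(D-2)$. Therefore

$$
L_n\to0\quad\text{for each fixed }n\ge1,\text{ uniformly over all minima at }m_d.\tag{5.5}
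$$

The latent heat is controlled by $\partial_m\Delta_m=-\sum_n n^{1-D}\kappa'(nm)(|S_n|^2-|S_n^0|^2)$ at such minima. This is $o(N^2)$ by (5.5). Theorem 3 follows. ∎

## VI. Order of the transition at large $N$ in four dimensions

Theorem 3 does not exclude a small jump. To exclude it, we construct a Landau expansion whose range of validity does not shrink with $N$, and show that every global minimum at $m_d$ lies in that range. In this section $D=4$ and $\epsilon=2\pi/N$. All constants are independent of $N$, and $\kappa_{-n}=\kappa_n$.

### A. Auxiliary density and equilibrium equations

Introduce a smooth real function $\varrho=1+\sum_{n\ne0}b_ne^{-in\theta}$. Let $G$ be a periodic solution of

$$
G'''=\epsilon\sum_j\delta(\theta-\theta_j)-\varrho .
$$

Parseval's identity and completion of the square give

$$
J:=\tfrac12\langle G'^2\rangle+\sum_{n\ge1}\frac{1-\kappa_n}{\kappa_nn^4}b_nb_{-n}
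=\frac{E_m}{N^2}+\sum_{n\ge1}\frac{|b_n-\kappa_nL_n|^2}{\kappa_nn^4}.\tag{6.1}
$$

A minimum of $E_m$, together with $b_n=\kappa_nL_n$, is therefore a minimum of $J$. At fixed $b$,

$$
\frac{\partial J}{\partial\theta_j}=\frac1N\big[G(\theta_j)-\langle G\rangle\big].
$$

So $G$ takes the same value at all eigenvalues, and we choose that value to be zero.

If two eigenvalues coincide at $\theta_j$, move them to $\theta_j\pm t$. Then $dJ/dt=2tG'(\theta_j)/N+o(t)$. At a minimum, a multiple eigenvalue must therefore have $G'(\theta_j)\ge0$.

Label the distinct eigenvalues in increasing order, with multiplicities $p_j$, and set

$$
\theta_{j+1}-\theta_j=\epsilon x_j,\qquad G'(\theta_j)=-\epsilon^2y_j,\qquad\varrho_j(t)=\varrho(\theta_j+\epsilon x_jt).
$$

Let $\varrho_j^l,\varrho_j^c,\varrho_j^r$ be the averages of $\varrho_j(t)$ over $[0,1]$ with weights $3(1-t)^2$, $6t(1-t)$, $3t^2$, respectively. On the $j$-th gap, Taylor's formula gives $G(\theta_j+\epsilon x_jt)=\epsilon^3g_j(t)$, where

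$$
g_j(t)=-y_jx_jt(1-t)+\frac{x_j^3}6\varrho_j^lt^2-\frac{x_j^3}2\int_0^t(t-t')^2\varrho_j(t')\,dt'.\tag{6.2}
$$

Continuity of $G'$ and the jump $\epsilon p_j$ of $G''$ are equivalent to

$$
y_j+y_{j+1}=\tfrac16x_j^2\varrho_j^c,\tag{6.3}
$$

$$
y_j=\frac{x_{j-1}x_j}{2(x_{j-1}+x_j)}\Big[p_j-\tfrac13\big(x_{j-1}\varrho^r_{j-1}+x_j\varrho_j^l\big)\Big].\tag{6.4}
$$

### B. Rigidity of the minima

**Lemma 4.** If a minimum has $|\varrho-1|\le\eta<\frac14$, then all its eigenvalues are simple and $\max_j|x_j-1|\le C\eta$.

*Proof.* Let $H$ be the largest $x_j$. By (6.3), one endpoint of that gap has $y\ge(1-\eta)H^2/12>0$. That endpoint is simple, because multiple eigenvalues have $y\le0$. At that endpoint, (6.4) gives $y\le\frac H4[1-(1-\eta)H/3]$. Comparing the two bounds,

$$
H\le\frac3{2(1-\eta)}<2 .
$$

If some $p_j\ge2$, the bracket in (6.4) exceeds $2-\frac43(1+\eta)>0$. This would give $y_j>0$, which is impossible. So all eigenvalues are simple.

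Inserting (6.4) into (6.3) now gives

$$
\frac{x_{j-1}}{x_{j-1}+x_j}+\frac{x_{j+1}}{x_j+x_{j+1}}-\frac{x_{j-1}+x_j+x_{j+1}}3=O(\eta).\tag{6.5}
$$

Equivalently,

$$
1-x_j=\sum_\pm\omega_\pm(x_{j\pm1}-x_j)+O(\eta),\qquad\omega_\pm=\frac13-\frac1{2(x_j+x_{j\pm1})}\le\frac5{24}.
$$

Apply this at the largest gap $H$ and at the smallest gap $h$. Both $H-1$ and $1-h$ are at most $\frac5{12}(H-h)+O(\eta)$. Hence $H-h=O(\eta)$. The mean of the $x_j$ is $1$, which proves the lemma. ∎

### C. A Landau expansion uniform in $N$

From now on $p_j=1$. Fix the common rotation by $\sum_{j=1}^N(\theta_j-\epsilon j)=0$. The angles are then affine functions of $x$, with $|\theta_j-\epsilon j|\le\pi\|x-1\|_\infty$.

We allow $x$ to be complex, subject to $\sum_jx_j=N$. We also allow $b$ to be complex, with norm $\|b\|=\sum_{n\neq0}|b_n|e^{|n|}$.

*Step 1: solving for the gaps.* Define $y_j$ by (6.4), and put

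$$
\mathcal G_j(x,b)=\frac2{x_j}(y_j+y_{j+1})-\frac13x_j\varrho_j^c .
$$

The equilibrium equations are $\mathcal G=0$. For $\|x-1\|_\infty<\frac1{20}$ and $\|b\|<1$, all angles lie in the strip $|\mathrm{Im}\,\theta|<\frac12$. On this domain $\mathcal G$ is holomorphic and bounded in the supremum norm, uniformly in $N$. Moreover,

$$
\sum_j\mathcal G_j=N-\sum_jx_j\int_0^1\varrho_j\,dt=0 .
$$

At $b=0$, $\mathcal G_j$ is the left-hand side of (6.5). It vanishes at $x=1$, where its derivative is

$$
(\mathcal L\xi)_j=-\tfrac1{12}(\xi_{j-1}+10\xi_j+\xi_{j+1}).
$$

This operator preserves zero-sum sequences. By diagonal dominance, $\|\mathcal L^{-1}\|_\infty\le\frac32$.

Cauchy's estimates now provide radii $r_1$ and $r_2\le r_1/4$, independent of $N$, with the following property. For $\|b\|<r_2$, the map $x\mapsto x-\mathcal L^{-1}\mathcal G$ is a contraction of ratio $\frac12$ on the ball $\|x-1\|_\infty\le r_1$. Its unique fixed point $x(b)$ is holomorphic, and every $x$ in the ball satisfies

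$$
\|x-x(b)\|_\infty\le3\|\mathcal G(x,b)\|_\infty .\tag{6.6}
$$

For real data, (6.2) reconstructs $G$ from this solution, and

$$
\tfrac12\langle G'^2\rangle=\frac{\epsilon^4}{2N}\sum_j\frac1{x_j}\int_0^1g_j'(t)^2dt,\tag{6.7}
$$

$$
L_n-b_n=R_n(b):=\frac{in^3\epsilon^3}N\sum_jx_j\int_0^1g_j(t)\,e^{in(\theta_j+\epsilon x_jt)}dt .\tag{6.8}
$$

The right-hand sides are holomorphic for complex $b$ as well. They are bounded by $C\epsilon^4$ and $C\epsilon^3|n|^3e^{|n|/2}$, respectively.

*Step 2: solving for the higher harmonics.* Keep $b_1=z$ and $b_{-1}=z'$ free. For $|n|\ge2$, impose $b_n=\kappa_nL_n$ in the form

$$
b_n=\frac{\kappa_n}{1-\kappa_n}R_n(b).\tag{6.9}
$$

Let $m$ range over a small fixed complex disc around $m_\infty>2.6$. There $|\kappa_n|\le\min(\frac12,Ce^{-2|n|})$ for $|n|\ge2$. The right-hand side of (6.9) thus has norm $O(\epsilon^3)$. By Cauchy's estimate, it is a contraction for large $N$.

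We obtain a unique small solution, holomorphic in $(z,z',m)$ on a polydisc independent of $N$. It is real when $z'=\bar z$ and $m$ is real. We call this family of solutions the *branch*.

On the branch, the terms $n\ge2$ of the first sum in (6.1) equal $\sum_{n\ge2}\kappa_nR_nR_{-n}/[(1-\kappa_n)n^4]=O(\epsilon^6)$. Together with (6.7), this gives

$$
\frac{N^4J}{\zeta(4)}=W_N(z,z',m)+\frac{N^4(1-\kappa_1)}{\zeta(4)\kappa_1}\,zz',
$$

where $W_N$ is holomorphic and bounded uniformly in $N$.

*Step 3: the limit of $W_N$.* For real data, $\varrho=1+2\,\mathrm{Re}(ze^{-i\theta})+O(\epsilon^3)$. Points that divide $\varrho$ into $N$ equal masses satisfy $x_j\varrho(\theta_j)=1+O(\epsilon)$ and $\mathcal G=O(\epsilon)$. By (6.6), the exact solution also satisfies $x_j\varrho(\theta_j)=1+O(\epsilon)$.

Equations (6.4) and (6.2) then give

$$
y_j=\frac{x_j}{12}+O(\epsilon),\qquad g_j=-\frac{x_j^2}{12}\,t(1-t)(1-2t)+O(\epsilon),
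$$

and the second formula may be differentiated in $t$. Hence $\int_0^1g_j'^2dt=x_j^4/720+O(\epsilon)$. Since $\epsilon^4/1440=\zeta(4)/N^4$ and $N^{-1}\sum_jx_j^3\to\langle\varrho^{-2}\rangle$,

$$
W_N(z,\bar z,m)\to(1-4|z|^2)^{-3/2}=1+6|z|^2+30|z|^4+\cdots.
$$

A holomorphic function is determined by its values on this real slice. By Montel's theorem, $W_N\to(1-4zz')^{-3/2}$ locally uniformly, together with all derivatives.

*Step 4: center symmetry.* The map $\theta_j\mapsto\theta_{j+1}-\epsilon$, $b_n\mapsto e^{-in\epsilon}b_n$ preserves all the equations and the normalization. By uniqueness, $W_N$ contains only monomials $z^pz'^q$ with $p\equiv q\pmod N$. For $N\ge6$ and real data,

$$
\frac{N^4J}{\zeta(4)}=J_0(m)+\Lambda(m)|z|^2+\beta(m)|z|^4+O(|z|^6),\tag{6.10}
$$

$$
\Lambda=\frac{N^4(1-\kappa_1)}{\zeta(4)\kappa_1}+6+o(1),\qquad\beta=30+o(1).
$$

The remainder is uniform in $N$. The polygon, with $b_n=\kappa_nL_n$, solves the equations with $z=0$ and exponentially small $\|b\|$. It is therefore the point $z=0$ of the branch.

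Fix $r_0>0$, independent of $N$, so that the last two terms of (6.10) sum to at least $|z|^4$ for $|z|\le r_0$ and all large $N$.

### D. Proof of Theorem 4

Take any minimum at $m_d$, with $b_n=\kappa_nL_n$. By (5.5) and dominated convergence, $\|b\|\to0$ as $N\to\infty$. Lemma 4 then gives $\|x-1\|_\infty\to0$. For large $N$, every minimum therefore lies on the branch, with $|z|<r_0$ and $J=E_m/N^2$.

By (6.1), $J\ge E_m/N^2$ along the whole branch. The polygon is a global minimum at $m_d$, so $\Lambda(m_d)\ge0$. Equation (6.10) then shows that every point with $0<|z|\le r_0$ has strictly larger $J$ than the polygon. Thus the polygon is the only minimum at $m_d$, and the transition is continuous.

Now fix $N$ and take $m$ slightly below $m_d$. The minima are close to the polygon, so they lie on the branch. They differ from the polygon, so $\Lambda(m)<0$. It follows that $\Lambda(m_d)=0$. Also,

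$$
\Lambda'(m_d)=\frac{N^4|\kappa'(m_\infty)|}{\zeta(4)}\,[1+o(1)]>0 .
$$

Minimizing (6.10) gives $|z|^2\sim-\Lambda/2\beta$ and lowers its value by $\Lambda^2/4\beta$ to leading order. Hence $|L|=|z|/\kappa_1\propto(T-T_d)^{1/2}$, and the singular part of the free energy is proportional to $(T-T_d)^2$. The transition is second order.

Lemma 3 now forces $m_d=m_s$, which is (1.3). The expansion of $T_d$ follows from $\Omega_N^+=1+\pi^4/(15N^4)+O(N^{-6})$, with $m_\infty=2.710$ and $\kappa'(m_\infty)=-0.628$ [14]. ∎

## VII. Conclusion and discussion

The gluonic-mass potential has a unique deconfinement temperature for every $N$ and every $D\ge3$. In four dimensions its order changes at least twice as $N$ grows. It is second order at $N=2$, first order for $3\le N\le16$, and second order again at large $N$.

At $N=\infty$ and $m=m_\infty$, all densities $1+2\ell\cos\theta$ with $\ell\le\frac12$ are degenerate. Nishimura, Pisarski and Skokov [9] observed that adding a positive quartic coupling makes such a transition continuous. Here no coupling needs to be added. Representing the density by $N$ points costs the energy $\zeta(D)N^{2-D}I_D(\ell)$, which is convex in $\ell^2$. The limits $N\to\infty$ and $T\downarrow T_d$ therefore do not commute. At moderate $N$ this local-density estimate fails, and configurations with one wide gap produce a first-order transition.

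On the lattice, the transition is first order and grows stronger with $N$ [10]. The agreement of the one-loop order with the lattice for small $N$ thus does not extend to large $N$. A first-order transition there must come from corrections beyond (2.1).

Two questions remain open. One is the value of $N$ at which the order changes in four dimensions. The margin in the Appendix nearly closes at $N=16$, which suggests a nearby threshold but does not prove one. The other is whether the jump vanishes exactly at large finite $N$ for $D\ne4$, where we have shown only that it tends to zero.

## Appendix: Trial configurations

For $t\in[0,1]$,

$$
\sum_{n\ge1}n^{-4}\cos2\pi nt=\zeta(4)\big[1-30t^2(1-t)^2\big].
$$

With $t_{ij}=|\theta_{ij}|/2\pi$, the quantity $X$ is therefore the finite sum

$$
X=\zeta(4)\Big[N^2-N^{-2}-60\sum_{i<j}t_{ij}^2(1-t_{ij})^2\Big]-|S_1|^2 .
$$

We take the angles $\pm\alpha_k$, together with $0$ when $N$ is odd. The bracket is then rational, and $S_1$ is a short sum of cosines. In the table, the fifth column is rounded up and the sixth is rounded down.

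| $N$ | $\alpha_k$ (degrees) | $S_1^2$ | $X$ | $10^4X/S_1^2$ | $10^4(\Omega_N^+-1)$ |
|---|---|---|---|---|---|
| 4 | 30, 100 | 1.9175 | 0.020566 | 107.3 | 280.8 |
| 5 | 40, 100 | 4.7733 | 0.007324 | 15.4 | 110.7 |
| 6 | 15, 55, 105 | 6.5606 | 0.024486 | 37.4 | 52.3 |
| 7 | 30, 60, 110 | 9.2904 | 0.018468 | 19.9 | 27.9 |
| 8 | 12, 35, 63, 110 | 14.5812 | 0.008045 | 5.52 | 16.2 |
| 9 | 21, 43, 68, 113 | 18.4695 | 0.008520 | 4.62 | 10.0 |
| 10 | 9, 28, 49, 72, 115 | 23.2921 | 0.008047 | 3.46 | 6.59 |
| 11 | 17, 34, 54, 76, 117 | 28.3249 | 0.007977 | 2.82 | 4.49 |
| 12 | 8, 23, 40, 58, 80, 120 | 33.1865 | 0.008380 | 2.53 | 3.16 |
| 13 | 14, 29, 44, 62, 82, 120 | 40.2692 | 0.007390 | 1.84 | 2.29 |
| 14 | 7, 20, 33, 48, 65, 85, 121 | 47.1907 | 0.007010 | 1.49 | 1.70 |
| 15 | 12.1, 24.6, 37.6, 51.7, 67.9, 86.8, 122.4 | 54.6212 | 0.006413 | 1.18 | 1.29 |
| 16 | 5.7, 17.1, 28.9, 41.3, 54.9, 70.4, 88.8, 123.3 | 62.7249 | 0.005982 | 0.954 | 0.996 |

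It remains to bound $e_N$ in (4.1). We have $m_s>2.6$ and $\kappa(7.8)<0.025$ [14]. By (3.2), $x^{-3/2}e^x\kappa(x)$ is decreasing. For $n\ge3$, therefore,

$$
\frac{\kappa_{n+1}}{\kappa_n}\le(4/3)^{3/2}e^{-2.6}<\frac18 .
$$

This gives

$$
e_N\le\frac{8^{4-N}}{35(N-1)^2}.
$$

So $10^4e_N$ is below $32$, $2.3$ and $0.18$ for $N=4,5,6$, and below $0.016$ for $N\ge7$. In every row, the last two columns differ by more than $10^4e_N$. The right-hand side of (4.1) is therefore negative.
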